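# Hilbert space distribution of transition probabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

Hilbert space averaging yields the mean and the variance of the transition probability $|\langle\chi|A|\psi\rangle|^2$ between two random states with prescribed overlap. We go on to its distribution. For an arbitrary operator and every dimension $N\ge4$ we prove upper and lower bounds on the distribution of the amplitude, which match in the exponent and are governed by one determinant. They imply the asymptotic formula for the non-Hermitian spherical integral, including its localized phase, which was previously obtained at saddle-point level. We also give the exact density for unitary operators and all moments for nonuniformly distributed states. For a kicked spin chain we show that the tail forgets the initial overlap in the chaotic case, but not in the interactionless case.

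## 1. Introduction

Most pure states of a large Hilbert space have nearly the same expectation values. This is quantum typicality [1, 2], and it is usually established by computing a Hilbert space average and a variance. Hahn, Guhr and Waltner [3] carried this method over to transition probabilities $|\langle\chi|A|\psi\rangle|^2$ at fixed overlap $z=\langle\chi|\psi\rangle$. They computed the mean and the variance, and linked the mean to the spectral form factor. They derived the distribution only without the overlap condition, and they approximated the average over two nonuniform ensembles by a truncated series. In their examples the standard deviation is comparable to the mean, so two moments leave much undetermined. Our aim is the whole distribution.

Parts of this problem are known under other names. The set of possible amplitudes is the $q$-numerical range, which Tsing proved to be convex [4]. For $z=1$ the distribution is the numerical shadow [5, 6]. Its Laplace transform is a spherical integral of random matrix theory. The asymptotics of such integrals are rigorously known for Hermitian matrices [7, 8] and for independent left and right rotations [9]; coupled integrals are studied in [10]. The case needed here, a non-Hermitian matrix at fixed overlap, was introduced by Bousseyroux and Potters with the replica method [11]. In [12] they derived a formula with a delocalized and a localized phase. That derivation is at saddle-point level, and we know of no proof.

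Our main result, Theorem 1, bounds the probabilities themselves, at finite $N$ and with no assumption on $A$. The formula of [12] follows, with an explicit finite-size error. The difficulty is that a saddle-point calculation in effect optimizes over mixed states. A rare event can make the state condense onto a few vectors, as it does for a single observable [7, 13]. The law of large numbers then no longer guarantees that pure states reach the optimum. We show that they do, because only three observables are involved.

Section 2 sets up the problem and states two general estimates. Section 3 introduces the spin chain. Section 4 contains the main results, and section 5 the exact formulae and the application to the chain. All proofs are in the appendix.

## 2. Framework

Let $\mathcal H=\mathbb C^N$ with $N\ge4$, and let $\|\cdot\|$ denote the operator norm. We write $\mathrm{HA}$ for averages over random states and $\mathrm P$ for probabilities. Fix $|z|\le1$ and put $c=1-|z|^2$. As in [3], $|\chi\rangle$ is a uniformly distributed unit vector and

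$$|\psi\rangle=z|\chi\rangle+\sqrt c\,|\chi_\perp\rangle ,$$

where $|\chi_\perp\rangle$ is a uniformly distributed unit vector orthogonal to $|\chi\rangle$. We study the amplitude $X=\langle\chi|A|\psi\rangle$.

For a statistical operator $\rho$ define

$$a_\rho=\mathrm{Tr}\,\rho A,\qquad \Delta_\rho^2=\mathrm{Tr}\,\rho AA^\dagger-|a_\rho|^2 .$$

For $\rho=|\chi\rangle\langle\chi|$ we write $a_\chi$ and $\Delta_\chi$. The component of $A^\dagger|\chi\rangle$ orthogonal to $|\chi\rangle$ has length $\Delta_\chi$. Hence, in distribution,

$$X=z\,a_\chi+\sqrt c\,\Delta_\chi\,\zeta,\qquad \mathrm P(|\zeta|^2\ge t)=(1-t)^{N-2}.\tag{2.1}$$

Here $\zeta$ is a coordinate of a uniform unit vector in $\mathbb C^{N-1}$, independent of $\chi$. This decomposition also underlies [4].

Following [2, 3] we deform states with $\Lambda=\sqrt{N\rho}$, where $\rho>0$. For uniform unit vectors $\chi$ and $u$, and a bounded function $\varphi$,

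$$\mathrm{HA}[\varphi(\chi)]=\det(N\rho)\;\mathrm{HA}\Big[\|\Lambda u\|^{-2N}\varphi\Big(\frac{\Lambda u}{\|\Lambda u\|}\Big)\Big].\tag{2.2}$$

To see this, integrate $\varphi(v/\|v\|)$ over the unit ball, substitute $v=\Lambda v'$ and perform the radial integral. The identity holds for any $\Lambda>0$ if the prefactor is read as $\det\Lambda^2$.

The following two estimates are proved in appendix A.1.

**Lemma 1.** Let $f$ be a concave, upper semicontinuous function on the statistical operators, with values in $[-\infty,\infty)$. Then

$$\mathrm{HA}\big[e^{f(|\chi\rangle\langle\chi|)}\big]\le\max_\rho\; e^{f(\rho)}\det(N\rho).$$

**Lemma 2.** Let $\mathcal V$ be a real vector space of traceless Hermitian matrices with $\dim\mathcal V\le3$. For $0<\delta\le1$,

$$\mathrm P\big(|\langle u|Q|u\rangle|\le2\delta\|Q\|\ \text{ for all }Q\in\mathcal V\big)\ge\frac{\delta^6}{3640}.$$

Lemma 2 fails in dimension four. Take the three Pauli matrices on a two-dimensional subspace with projector $\Pi$, together with $\Pi-2/N$. In a pure state the Bloch vector has length $\langle u|\Pi|u\rangle$, so the four expectation values cannot all be close to zero.

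## 3. Kicked Ising Chain

Our example is the ring of $n$ spins-1/2 used in [3]. It has $N=2^n$ and the Floquet operator

$$U=\exp\Big[-i\sum_j\big(J\sigma^z_j\sigma^z_{j+1}+h\sigma^z_j\big)\Big]\exp\Big[-ib\sum_j\sigma^x_j\Big].$$

We consider two of the parameter sets studied there.

The *chaotic chain* has $J=b=\pi/4$ and $h=\pi/5$. For these values of $J$ and $b$, $\mathrm{Tr}\,U^T$ is the trace of the $n$-th power of a unitary $2^T\times2^T$ matrix [14, 15]. Thus $|\mathrm{Tr}\,U^T|\le2^T$, and the eigenphases become equidistributed as $n\to\infty$.

The *interactionless chain* has $J=h=0$ and $b=\pi/4$. Up to a global phase its eigenvalues are $1,i,-1,-i$. Each multiplicity is a sum of every fourth binomial coefficient and equals $N/4+O(\sqrt N)$.

## 4. Hilbert space distribution of transition probabilities

For $x\in\mathbb C$ define

$$W(x)=e^{-NI(x)}=\max\Big\{\det(N\rho)\,(1-t)^N:\ |x-za_\rho|^2\le c\,t\,\Delta_\rho^2\Big\}.\tag{4.1}$$

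The maximum runs over statistical operators $\rho$ and $t\in[0,1]$, and $W(x)=0$ if no pair is admissible.

**Theorem 1.** Let $N\ge4$, let $A$ be any $N\times N$ matrix and let $|z|\le1$. The function $I$ is convex. For every closed convex set $\mathcal K\subset\mathbb C$,

$$\mathrm P(X\in\mathcal K)\le\sup_{x\in\mathcal K}W(x)^{1-2/N}.\tag{4.2}$$

For every $x\in\mathbb C$ and $0<\epsilon\le1$,

$$\mathrm P\big(|X-x|\le\epsilon\|A\|\big)\ge\Big(\frac{\epsilon}{20N}\Big)^{14}W(x).\tag{4.3}$$

Consequently, with $W_>(r)=\sup_{|x|\ge r}W(x)$, the transition probability obeys

$$\Big(\frac{\epsilon}{20N}\Big)^{14}W_>\big(\sqrt s+\epsilon\|A\|\big)\le\mathrm P\big(|X|^2\ge s\big)\le\frac{\pi}{\sqrt{2\epsilon}}\,W_>\big((1-\epsilon)\sqrt s\big)^{1-2/N}.\tag{4.4}$$

One may choose $\epsilon$ to be any negative power of $N$ at a cost $O(\log N)$ in the exponent. The bounds therefore cover moderate as well as large deviations.

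The maximization over matrices in (4.1) can be replaced by a minimization over a few scalars.

**Theorem 2.** Let $|z|<1$, and write $M=\theta A+w$ for $\theta,w\in\mathbb C$. Then

$$W(x)=\inf_{\theta,w:\ \|M\|<1}\ \frac{\big(1-\mathrm{Re}(\theta x+wz)\big)_+^{2N}}{(1-|z|^2)^N\,\det(1-MM^\dagger)},\tag{4.5}$$

where $(\cdot)_+$ is the positive part. Moreover, for every $\theta$,

$$\Big|\log\mathrm{HA}\big[e^{2N\,\mathrm{Re}\,\theta X}\big]-N\Phi(\theta)\Big|\le60\big(\log N+|\theta|\,\|A\|\big),\tag{4.6}$$

where

$$\Phi(\theta)=\min_{w,\ \omega>\|M\|}\Big[2\omega-2\,\mathrm{Re}(wz)-\frac1N\log\det(\omega^2-MM^\dagger)\Big]-2-\log c .\tag{4.7}$$

The proof shows that the optimal statistical operator at given $\theta$ is $\rho=(\omega/N)(\omega^2-MM^\dagger)^{-1}$. This is Reimann's operator [2] for the observable $MM^\dagger$.

**Corollary.** Let $|z|<1$. Suppose that for every $w$ the singular value distribution of $A_N+w$ converges weakly to a measure $\nu_w$, and that $\|A_N+w\|\to\ell(w)<\infty$. Then for $\theta\neq0$ the quantity $N^{-1}\log\mathrm{HA}[e^{2N\,\mathrm{Re}\,\theta X}]$ converges to

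$$\Phi_\infty(\theta)=\inf_{w,\ \omega>\ell(w)}\Big[2|\theta|\omega-2\,\mathrm{Re}(\theta wz)-\int\log(\omega^2-y^2)\,\nu_w(dy)\Big]-2-\log(c|\theta|^2).\tag{4.8}$$

Furthermore, $X$ satisfies a large deviation principle with speed $N$ and rate function $I_\infty(x)=\sup_\theta[2\,\mathrm{Re}\,\theta x-\Phi_\infty(\theta)]$, where $\Phi_\infty(0)=0$.

Equation (4.8) is the formula of [12]. In the notation used there, $\Phi_\infty=2\mathcal H_{\rm q}(\alpha,\beta)$ with $\alpha=|\theta|$ and $\beta=\theta z$. The bracket is convex in $(\omega,w)$, so an interior saddle point, if there is one, gives the infimum. This is the delocalized phase. Otherwise the infimum is approached at $\omega=\ell(w)$, which is the localized phase. We need neither uniqueness of the saddle point nor any assumption on singular vectors, and outlying singular values are allowed.

## 5. Exact results and related aspects

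### 5.1 Uniformly distributed states

For a unitary operator $A=U$ the distribution can be given exactly by classical harmonic analysis on the sphere. Define

$$\kappa_k=\big|\mathrm{Tr}\,\mathrm{Sym}^kU\big|^2,\qquad\kappa_{-1}=0 .$$

This is the unnormalized spectral form factor of $k$ noninteracting bosons with one-particle evolution $U$. In terms of Jacobi polynomials, let

$$R_k(s)=\frac{P_k^{(N-2,0)}(2s-1)}{P_k^{(N-2,0)}(1)},\qquad d_k=\binom{N+k-1}{k}^2-\binom{N+k-2}{k-1}^2 .$$

**Theorem 3.** For every unitary $U$, every $|z|\le1$ and every $k\ge0$,

$$\mathrm{HA}\big[R_k(|X|^2)\big]=\frac{\kappa_k-\kappa_{k-1}}{d_k}\,R_k(|z|^2).\tag{5.1}$$

If all eigenvalues of $U$ have multiplicity less than $N/2$, then $s=|X|^2$ has the density

$$p(s)=p_0(s)\sum_{k=0}^\infty(\kappa_k-\kappa_{k-1})\,R_k(|z|^2)\,R_k(s),\qquad p_0(s)=(N-1)(1-s)^{N-2}.\tag{5.2}$$

The sum converges in $L^2(p_0\,ds)$.

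The term $k=0$ is the Kumaraswamy distribution found in [3] without the overlap condition. Since $R_1(s)=(Ns-1)/(N-1)$ and $\kappa_1=|\mathrm{Tr}\,U|^2$, the case $k=1$ of (5.1) is the mean obtained there. The variance involves in addition

$$\kappa_2=\tfrac14\big|(\mathrm{Tr}\,U)^2+\mathrm{Tr}\,U^2\big|^2 .$$

This accounts for the term in the variance that could not be expressed by form factors in [3]. In general the $k$-th moment depends only on $\kappa_1,\dots,\kappa_k$.

We now turn to the chains of section 3, with $|z|<1$ and $0<s<1$. In appendix A.4 we show that the chaotic chain has

$$\lim_{n\to\infty}\frac1N\log\mathrm P(|X|^2\ge s)=\log(1-s)\tag{5.3}$$

for every $z$. The interactionless chain obeys (5.3) at $z=0$. For $z\ne0$ and $r=|z|\sqrt s$ it satisfies

$$\liminf_{n\to\infty}\frac1N\log\mathrm P(|X|^2\ge s)\ge\log(1-s)+\gamma(r),\tag{5.4}$$

$$\gamma(r)=\max_{r<q<1}\ \frac14\log\frac{16(q^2-r^2)(1-q)^2}{(1-r^2)^4}>0 .$$

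From histograms it was concluded in [3] that the time evolution erases the initial overlap. In the tail this holds for the chaotic chain. In the interactionless chain a nonzero overlap makes large transition probabilities exponentially more likely.

### 5.2 Nonuniformly distributed states

Let $\Lambda,\Lambda'>0$, and put $B=\Lambda'A\Lambda$ and $C=\Lambda'\Lambda$. In the nonuniform ensemble of [3], $\chi$ is uniform and $\psi$ is uniform subject to $\langle\chi|C|\psi\rangle=z\|C^\dagger\chi\|$. The amplitude is $X=\langle\chi|B|\psi\rangle$. With the rising factorial $(N)_k$, define

$$D_{m,l}(v)=\partial_{y_1}^m\partial_{y_2}^m\partial_{y_3}^l\,\det\big(1+vCC^\dagger-y_1BC^\dagger-y_2CB^\dagger-y_3BB^\dagger\big)^{-1}\Big|_{y=0},$$

$$g_{k,l}=\sum_{j=l}^k(-1)^{j-l}\binom kj^2\binom jl\frac{j!}{(N-1)_j}\,c^j\,|z|^{2(k-j)} .$$

**Theorem 4.** For every $A$ and every $k\ge1$,

$$\mathrm{HA}\big[|X|^{2k}\big]=\frac1{(N)_k}\Big[g_{k,k}D_{0,k}(0)+\sum_{m=1}^kg_{k,k-m}\int_0^\infty\frac{v^{m-1}}{(m-1)!}\,D_{m,k-m}(v)\,dv\Big].\tag{5.5}$$

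In particular, with $G=(1+vCC^\dagger)^{-1}$,

$$\mathrm{HA}\big[|X|^2\big]=\frac{c\,\mathrm{Tr}\,BB^\dagger}{N(N-1)}+\frac{N|z|^2-1}{N(N-1)}\int_0^\infty\det G\,\Big(|\mathrm{Tr}\,GBC^\dagger|^2+\mathrm{Tr}\,GBC^\dagger GCB^\dagger\Big)dv .$$

This replaces the truncated series of [3] and holds at any purity. For $\Lambda=\Lambda'=1$, equation (5.5) gives all moments in the uniform ensemble for an arbitrary operator.

## 6. Conclusion and Outlook

We extended the Hilbert space average of transition probabilities at fixed overlap to their distribution. The tails are governed by the determinant (4.5) for every operator, and this proves the two-phase formula for the non-Hermitian spherical integral. For unitary operators the distribution is fixed by the bosonic form factors.

The power of $N$ in (4.3) is not optimized, and we have not determined the true prefactor. The tail bounds concern uniform states only. Two nonuniform ensembles involve a fourth observable, for which Lemma 2 is not available. The conjectures of [12] on large deviations of complex eigenvalues also remain open, although Theorem 2 supplies the spherical integral from which that approach starts.

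## A. Appendix

### A.1 Two estimates for random states

*Proof of Lemma 1.* The argument parallels Csiszár's bound for convex sets of empirical measures [16].

Suppose first that $f=-\infty$ on all $\rho>0$. Then the convex set $\{f>-\infty\}$ consists of singular matrices. These have a common kernel vector, as one sees from an element of maximal rank. The average therefore vanishes.

Otherwise $f+\log\det$ attains its maximum at some $\rho>0$. Move from $\rho$ along the segment towards $|\chi\rangle\langle\chi|$. Concavity of $f$ and the derivative of $\log\det$ at $\rho$ give

$$f(|\chi\rangle\langle\chi|)\le f(\rho)+N-\langle\chi|\rho^{-1}|\chi\rangle .$$

Now use $e^{N-y}\le(N/y)^N$ for $y>0$. Equation (2.2) with $\varphi=1$ and $\Lambda=\rho^{-1/2}$ gives $\mathrm{HA}[\langle\chi|\rho^{-1}|\chi\rangle^{-N}]=\det\rho$, which completes the proof. ∎

*Proof of Lemma 2.* We use two published results.

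- Grünbaum [17]: a halfspace whose boundary passes through the centroid of a convex body contains at least the fraction $1/e$ of its volume.
- Au-Yeung and Poon [18]: three Hermitian forms on a complex space of dimension at least three map the unit sphere onto a convex subset of $\mathbb R^3$.

Enlarge $\mathcal V$ to dimension three, choose a basis $Q_1,Q_2,Q_3$, and put $Y(u)=(\langle u|Q_i|u\rangle)_{i}\in\mathbb R^3$. Let $0\ne Q\in\mathcal V$. In the eigenbasis of $Q$ the squared moduli of the components of $u$ are uniform on the simplex. The form $\langle u|Q|u\rangle$ is a nonconstant affine function of them that vanishes at the centroid. Hence $Y(u)$ lies in a given plane through $0$ with probability zero, and on a given side of it with probability at most $1-1/e$.

We now relate halfspaces to convex hulls by a counting argument (see [19] for general results of this kind). Take 16 independent copies $Y(u_j)$. Almost surely any three of them are linearly independent. If their convex hull misses $0$, they generate a pointed cone. A facet of this cone is spanned by two of the points, and the other 14 lie on one side of it. The probability of this is at most

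$$2\binom{16}{2}(1-1/e)^{14}<\tfrac12 .$$

If the hull contains $0$, then so does the hull of four of the points, by Carathéodory's theorem. Since $\binom{16}4=1820$, the hull of $Y(u_1),\dots,Y(u_4)$ contains $0$ with probability at least $1/3640$.

On this event, [18] shows that $E=\mathrm{span}(u_1,\dots,u_4)$ contains a unit vector $u_0$ with $Y(u_0)=0$. Draw $u$ uniformly from the unit sphere of $E$. By unitary invariance, $u$ is unconditionally uniform in $\mathbb C^N$. Given $u_1,\dots,u_4$, we have $|\langle u_0|u\rangle|^2\ge1-\delta^2$ with probability $\delta^6$. In that case $|u\rangle\langle u|-|u_0\rangle\langle u_0|$ has trace norm at most $2\delta$. Thus $|\langle u|Q|u\rangle|\le2\delta\|Q\|$ for all $Q\in\mathcal V$. ∎

### A.2 Bounds on the distribution

Here we prove Theorem 1.

*Convexity.* The function $\Delta_\rho^2$ is concave in $\rho$. Therefore the geometric mean $\sqrt{t\Delta_\rho^2}$ is concave in $(\rho,t)$, and the admissible triples $(x,\rho,t)$ in (4.1) form a convex set. This set is compact, because $|x|^2\le|a_\rho|^2+\Delta_\rho^2\le\|A\|^2$ on it. The logarithm of the objective is concave. So $I$ is convex and lower semicontinuous.

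*Upper bound.* Let $t(\rho)$ be the least $t\in[0,1]$ with

$$\mathrm{dist}(za_\rho,\mathcal K)\le\sqrt{ct}\,\Delta_\rho .$$

Put $f(\rho)=(N-2)\log(1-t(\rho))$, and $f(\rho)=-\infty$ if there is no such $t$. The pairs $(\rho,t)$ satisfying the inequality form a compact convex set, so $f$ is concave and upper semicontinuous.

By (2.1), $X\in\mathcal K$ requires $|\zeta|^2\ge t(|\chi\rangle\langle\chi|)$. Given $\chi$, this has probability $e^{f(|\chi\rangle\langle\chi|)}$. Lemma 1 yields

$$\mathrm P(X\in\mathcal K)\le\max_\rho\ \det(N\rho)\,(1-t(\rho))^{N-2}.$$

The pair $(\rho,t(\rho))$ is admissible for the point of $\mathcal K$ nearest to $za_\rho$. Since $\det(N\rho)\le1$, we obtain (4.2).

*Lower bound.* By scaling we may assume $\|A\|=1$, the case $A=0$ being trivial. Let $W(x)>0$ be attained at $(\rho,t)$. Then $\rho>0$, and

$$x=za_\rho+\sqrt c\,\Delta_\rho\zeta_0\quad\text{with}\quad|\zeta_0|^2\le t<1 .$$

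Introduce the three observables

$$O_1=\frac{A+A^\dagger}2,\qquad O_2=\frac{A-A^\dagger}{2i},\qquad O_3=AA^\dagger,$$

and put $m_i=\mathrm{Tr}\,\rho O_i$. The operator $\rho$ maximizes $\log\det$ at fixed trace and fixed $m_i$. Hence

$$\rho^{-1}=y_0+\sum_iy_i(O_i-m_i)$$

with real coefficients. Multiplying by $\rho$ and taking the trace gives $y_0=N$. With $\Lambda=\sqrt{N\rho}$, the matrices $Q_i=\Lambda(O_i-m_i)\Lambda$ are traceless. Multiplying the last equation by $\Lambda$ from both sides gives

$$1-\Lambda^2=\frac1N\sum_iy_iQ_i .$$

This is the key step. The norm of $\Lambda u$ is not a fourth condition, because it is controlled by the same three matrices.

Apply Lemma 2 to $\mathcal V=\mathrm{span}(Q_i)$ with $\delta=\epsilon^2/(100N^2)$. The matrices $1-\Lambda^2$ and $Q_3$ have norm at most $N$. For every phase $\phi$, the Hermitian part of $e^{i\phi}\Lambda(A-a_\rho)\Lambda$ lies in $\mathcal V$ and has norm at most $2N$. On the event of Lemma 2, the state $\chi=\Lambda u/\|\Lambda u\|$ therefore satisfies

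$$\big|\|\Lambda u\|^2-1\big|\le\frac1{50N},\qquad|a_\chi-a_\rho|\le\frac{\epsilon^2}{99},\qquad|\langle\chi|O_3|\chi\rangle-m_3|\le\frac{\epsilon^2}{198}.$$

It follows that $\|\Lambda u\|^{-2N}\ge e^{-1/50}$ and $|\Delta_\chi^2-\Delta_\rho^2|\le\epsilon^2/36$. So (2.2) gives

$$\mathrm P\Big(|a_\chi-a_\rho|\le\frac\epsilon{99},\ |\Delta_\chi-\Delta_\rho|\le\frac\epsilon6\Big)\ge\frac{e^{-1/50}\,\delta^6}{3640}\det(N\rho).\tag{A.1}$$

The density of $\zeta$ is $\frac{N-2}{\pi}(1-|\zeta|^2)^{N-3}$. If $|\zeta_0|\ge\epsilon/4$, the disc $|\zeta-\zeta_0|\le\epsilon/2$ contains a disc of radius $\epsilon/4$ on which $|\zeta|\le|\zeta_0|$. Otherwise it contains the disc $|\zeta|\le\epsilon/4$. In both cases

$$\mathrm P\big(|\zeta-\zeta_0|\le\epsilon/2\big)\ge\frac{\epsilon^2}{16}(1-t)^N.\tag{A.2}$$

The events in (A.1) and (A.2) are independent. By (2.1) they imply together that $|X-x|\le\epsilon$. The product of the two bounds is at least $10^{-17}\epsilon^{14}N^{-12}W(x)$, which proves (4.3).

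*Transition probability.* The left inequality in (4.4) follows directly from (4.3). If $|X|^2\ge s$, then $\mathrm{Re}(e^{i\phi}X)\ge(1-\epsilon)\sqrt s$ for at least the fraction $\sqrt{2\epsilon}/\pi$ of all phases $\phi$. Averaging over $\phi$ and applying (4.2) to these half-planes gives the right inequality. ∎

### A.3 Determinant formula and spherical integral

Here we prove Theorem 2 and the Corollary. We first show that

$$\Phi(\theta)=\max_x\,\big[2\,\mathrm{Re}\,\theta x-I(x)\big].\tag{A.3}$$

Let $F(\omega,w)$ be the function minimized in (4.7), including the constants. Put $\mu=\mathrm{Tr}\,\rho M$, $\eta=\mathrm{Tr}\,\rho MM^\dagger$ and $v^2=\eta-|\mu|^2=|\theta|^2\Delta_\rho^2$. By (4.1), the right side of (A.3) is the maximum over $\rho$ and $t$ of

$$S=-2\,\mathrm{Re}(wz)+2\,\mathrm{Re}(z\mu)+2\sqrt{ct}\,v+\log(1-t)+\frac1N\log\det(N\rho),$$

which does not depend on $w$. For $\omega>\|M\|$ we have

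$$2\,\mathrm{Re}(z\mu)\le\omega|z|^2+\frac{|\mu|^2}\omega,\qquad2\sqrt{ct}\,v\le c\omega t+\frac{v^2}\omega,$$

$$\log(1-t)\le c\omega(1-t)-1-\log(c\omega),$$

$$\frac1N\log\det(N\rho)\le\omega-\frac\eta\omega-1+\log\omega-\frac1N\log\det(\omega^2-MM^\dagger).$$

The last line is $\log y\le y-1$ applied to the eigenvalues of $N\rho\,(\omega-MM^\dagger/\omega)$. Adding the four inequalities gives $S\le F$.

The function $F$ diverges as $\omega\downarrow\|M\|$. It also diverges at infinity, because $|w|\le\omega+\|\theta A\|$ implies

$$F\ge2(1-|z|)\omega-2\|\theta A\|-2\log\omega-2 .\tag{A.4}$$

So $F$ has an interior minimum. At this point set $\rho=(\omega/N)(\omega^2-MM^\dagger)^{-1}$. Stationarity in $\omega$ gives $\mathrm{Tr}\,\rho=1$, and stationarity in $w$ gives $\mu=\omega\bar z$. Then $\eta=\omega^2-\omega$ and $v^2=c\omega^2-\omega\ge0$. Hence $t=1-1/(c\omega)$ lies in $[0,1)$. With these choices all four inequalities are equalities, which proves (A.3).

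*Proof of (4.5).* Since $I$ is convex and lower semicontinuous, (A.3) can be inverted:

$$I(x)=\sup_{\theta,w,\omega}\big[2\,\mathrm{Re}\,\theta x-F\big].$$

Substitute $(\theta,w)\to(\omega\theta,\omega w)$ and write $D=1-\mathrm{Re}(\theta x+wz)$. The bracket becomes

$$-2\omega D+2\log\omega+2+\log c+\frac1N\log\det(1-MM^\dagger),\qquad\|M\|<1 .$$

The supremum of the first three terms over $\omega>0$ is $-2\log D_+$. This gives (4.5).

*Proof of (4.6).* Put $\lambda=|\theta|\,\|A\|$ and $L=2N\lambda$, and denote the average in (4.6) by $Z$. Apply (4.3) at the maximizer of (A.3), with $\epsilon=1/(1+L)$. This gives

$$\log Z\ge N\Phi-1-14\log\big(20N(1+L)\big).$$

For the other direction, cover the range $[-L,L]$ of $2N\,\mathrm{Re}\,\theta X$ by at most $2L+1$ unit intervals. Applying (4.2) to the corresponding strips gives

$$\log Z\le1+\log(2L+1)+\sup_x\big[2N\,\mathrm{Re}\,\theta x-(N-2)I(x)\big].$$

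We have $|x|\le\|A\|$ wherever $I$ is finite, and $I(z\,\mathrm{Tr}A/N)=0$. Hence $|\Phi|\le2\lambda$, and the supremum is at most $N\Phi+8\lambda$. Both errors are below $60(\log N+\lambda)$. ∎

*Proof of the Corollary.* By (4.6) it suffices for (4.8) to show $\Phi_N\to\Phi_\infty$. After the substitution $(\omega,w)\to(|\theta|\omega,\theta w)$, the function $F_N$ converges at each point with $\omega>\ell(w)$ to the function $F_\infty$ minimized in (4.8). Thus $\limsup\Phi_N\le\Phi_\infty$.

By (A.4) the minimizers $(\omega_N,w_N)$ are bounded. Along a subsequence realizing $\liminf\Phi_N$ they converge to some $(\omega,w)$ with $\omega\ge\ell(w)$. Singular values are 1-Lipschitz in $w$. So for each $\delta>0$,

$$F_N(\omega_N,w_N)\ge F_N(\omega+\delta,w)-2|\theta|\delta-o(1).$$

Hence $\liminf\Phi_N\ge\Phi_\infty-2|\theta|\delta$, and (4.8) follows.

Pointwise convergence of finite convex functions implies epi-convergence of their Legendre transforms [20, Theorems 7.17 and 11.34]. This means that $\liminf I_N(x_N)\ge I_\infty(x)$ whenever $x_N\to x$, and that $I_N(x_N)\to I_\infty(x)$ for some such sequence. The second property and (4.3) give the large deviation lower bound. The first property and (4.2), applied to finitely many small discs covering a compact set, give the upper bound. Compact sets suffice because $X$ is bounded. ∎

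### A.4 Unitary operators

*Proof of Theorem 3.* We use the following standard facts [21, 22]. The harmonic polynomials of bidegree $(k,k)$ on $\mathbb C^N$ carry an irreducible representation $\pi_k$ of $U(N)$ of dimension $d_k$. These spaces are mutually orthogonal on the sphere, and their reproducing kernels are $d_kR_k(|\langle\chi|\psi\rangle|^2)$. The polynomials of bidegree $(k,k)$ are the direct sum of the harmonic ones and $\|v\|^2$ times those of bidegree $(k-1,k-1)$.

The last fact gives $\mathrm{Tr}\,\pi_k(U)=\kappa_k-\kappa_{k-1}$. The normalized kernels are unit vectors $e_\chi$ with

$$\langle e_\chi,e_\psi\rangle=R_k(|\langle\chi|\psi\rangle|^2),\qquad\pi_k(V)e_\chi=e_{V\chi}.$$

In particular $|R_k|\le1$ on $[0,1]$, and $\int R_kR_l\,p_0\,ds=\delta_{kl}/d_k$.

The pair $(\chi,\psi)$ is distributed as $(V\chi_0,V\psi_0)$, with $V$ Haar distributed and $\langle\chi_0|\psi_0\rangle=z$. Therefore

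$$R_k(|X|^2)=\langle e_{\chi_0},\pi_k(V^\dagger UV)\,e_{\psi_0}\rangle .$$

By Schur's lemma the average of $\pi_k(V^\dagger UV)$ is the scalar $\mathrm{Tr}\,\pi_k(U)/d_k$. This proves (5.1).

Let $m<N/2$ be the largest multiplicity. The generating function $\sum_ky^k\,\mathrm{Tr}\,\mathrm{Sym}^kU=1/\det(1-yU)$ has poles of order at most $m$, all on the unit circle. So $\kappa_k=O(k^{2m-2})$. Since $d_k$ grows like $k^{2N-3}$, we have $(\kappa_k-\kappa_{k-1})^2/d_k=O(k^{-3})$, and the sum in (5.2) converges in $L^2(p_0\,ds)$. By (5.1), the resulting measure on $[0,1]$ has the same polynomial moments as the distribution of $|X|^2$. The two therefore coincide. ∎

*Proof of (5.3) and (5.4).* For $|x|<1$ insert

$$M=\frac{c\,\bar x\,U+(1-|x|^2)\bar z}{1-|zx|^2}$$

into (4.5). Direct multiplication gives

$$D=\frac{c(1-|x|^2)}{1-|zx|^2},\qquad1-MM^\dagger=\frac{c(1-|x|^2)}{(1-|zx|^2)^2}\,(1-z\bar xU)(1-z\bar xU)^\dagger .$$

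Thus every unitary operator satisfies

$$W(x)\le\frac{(1-|x|^2)^N}{|\det(1-z\bar xU)|^2}.\tag{A.5}$$

For $|x|\ge1$ we have $W(x)=0$, as one sees by taking $w=0$ and $\theta x\uparrow1$. For the chaotic chain the denominator of (A.5) is $e^{o(N)}$ uniformly in $x$, by equidistribution. For $z=0$ it equals one. Together with (4.4) this gives the upper bound in (5.3).

For the lower bounds, note that $\Delta_\rho^2=1-|a_\rho|^2$. Choose a sequence $\rho$ with $a_\rho\to\bar zx$. The least admissible $t$ in (4.1) then satisfies $1-t\to(1-|x|^2)/(1-|zx|^2)$. Hence

$$\liminf\frac1N\log W(x)\ge\log(1-|x|^2)+\liminf\frac1N\log\frac{\det(N\rho)}{(1-|zx|^2)^N}.\tag{A.6}$$

For $z=0$ take $\rho=1/N$, which has $a_\rho\to0$ for both chains. For the chaotic chain and general $z$ take $\rho\propto[(1-z\bar xU)(1-z\bar xU)^\dagger]^{-1}$. This is the Poisson kernel at the point $\bar zx$, so $a_\rho\to\bar zx$. In both cases the last term of (A.6) vanishes.

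For the interactionless chain remove the global phase and choose the phase of $x$ so that $\bar zx=r>0$. Spread the weights

$$\frac{q+r}2,\quad\frac{1-q}2,\quad\frac{q-r}2,\quad\frac{1-q}2$$

evenly over the eigenspaces of $1,i,-1,-i$. Then $a_\rho=r$, and the last term of (A.6) is the function maximized in $\gamma(r)$. At $q=(1+r^2)/2$ this function vanishes and has the derivative $2r^2/(1-r^2)^2>0$. Therefore $\gamma(r)>0$. Inserting (A.6) into (4.4) and letting $\epsilon\to0$ completes the proof. ∎

### A.5 Moments for nonuniformly distributed states

Here we prove Theorem 4. Put

$$\alpha=\langle\chi|BC^\dagger|\chi\rangle,\qquad\beta=\langle\chi|CC^\dagger|\chi\rangle,\qquad\eta=\langle\chi|BB^\dagger|\chi\rangle .$$

Decomposing $\psi$ along $C^\dagger\chi$ gives, as in (2.1),

$$X=\frac{z\alpha}{\sqrt\beta}+\sqrt c\,\sqrt{\eta-|\alpha|^2/\beta}\;\zeta .$$

The variable $\zeta$ is rotation invariant with $\mathrm{HA}[|\zeta|^{2j}]=j!/(N-1)_j$. By the binomial theorem, the average of $|X|^{2k}$ over $\zeta$ is

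$$\sum_{l=0}^kg_{k,l}\;\eta^l\,\big(|\alpha|^2/\beta\big)^{k-l}.$$

Each term is homogeneous of degree $2k$ in $\chi$. We may therefore replace $\chi$ by a standard complex Gaussian vector and divide by $(N)_k$, the mean of the $2k$-th power of its norm. For $m=k-l\ge1$ we write

$$\beta^{-m}=\int_0^\infty\frac{v^{m-1}}{(m-1)!}\,e^{-v\beta}\,dv,$$

the standard device for ratios of quadratic forms [23]. The integrand is nonnegative, so the two integrations can be exchanged. The Gaussian mean of $e^{-v\beta+y_1\alpha+y_2\bar\alpha+y_3\eta}$ is, for small $y$, the inverse determinant in the definition of $D_{m,l}$. Hence the Gaussian mean of $\eta^l|\alpha|^{2m}e^{-v\beta}$ equals $D_{m,l}(v)$, and (5.5) follows. ∎
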